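# The Decidability of Equivalence for Deterministic Three-Way Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equivalence problem for deterministic three-way automata. These are finite automata that walk on a rectangular picture and may move left, right, and down, but not up. Equivalence is undecidable if one allows upward moves or nondeterminism. Smith and Salomaa showed that it is decidable for deterministic automata that only move right and down, and left the three-way case open. In this paper, we prove that it is decidable. We regard the column of the head as a counter and the width of the picture as a parameter. Our main technical result is that every large class of equivalent configurations is periodic up to a bounded number of exceptions, with bounds that do not depend on the width. It follows that equivalence is always witnessed by an invariant definable in Presburger arithmetic.

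## 1. Introduction

Finite automata that walk on two-dimensional words, or *pictures*, were introduced by Blum and Hewitt [BH67] and are a basic model in the theory of picture languages (cf. the surveys [IT91, KS11]). A head that moves in all four directions can use its coordinates as two counters, so that even emptiness is undecidable. Rosenfeld [Ros79] introduced *three-way automata*, which never move up. For these, emptiness is decidable, and so is universality in the deterministic case [IT80, Pet95]. Universality and equivalence of nondeterministic three-way automata are undecidable [IT80].

In this paper, we study equivalence of *deterministic* three-way automata. Kinber [Kin85] and, recently, Smith [Smi26] studied these automata over a one-letter alphabet. For general alphabets, Smith and Salomaa [SS19] proved that equivalence is decidable if left moves are forbidden as well. They state the three-way case as an open problem, and it is the only unresolved entry in their table of decision problems. The difficulty is that two three-way automata reading the same picture can simulate a two-counter machine, so that a product construction does not suffice.

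Our main result is that the problem is decidable. We work with an abstraction called a *line system*, in which the column of the head is a counter bounded by a parameter. Unlike the counter of a one-counter automaton, it can be compared with marks in the current row and can jump to such marks. The proof has two main steps. First, we show that if many configurations with the same state and the same residue are equivalent, then all of them are, except near the borders. Second, we derive a Presburger-definable invariant, which can be found by enumeration. The proof does not give a complexity bound.

Several ingredients are known. The closest earlier work is on deterministic one-counter automata, by Valiant and Paterson [VP75] and by Böhm, Göller, and Jančar [BGJ13]. From there we take the idea of replacing configurations along a shortest distinguishing word by ones that are harder to distinguish. Searching for a semilinear witness of equivalence follows Jančar [Jan00]. The correspondence between a two-way head and a counter with parameters is used for reachability, in the opposite direction, in [BQS19]. Our treatment of rows uses the stability index of a monoid morphism (cf. [Str94]).

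**Outline.** Section 2 defines three-way automata and line systems. Section 3 proves the periodicity theorem. In Section 4, we construct the invariants and deduce the main result. We conclude in Section 5.

## 2. Preliminaries

### 2.1. Three-Way Automata

A *picture* over a finite alphabet $\Sigma$ is a matrix over $\Sigma$ with at least one row and one column. It is surrounded by a frame of cells labeled $\#\notin\Sigma$.

**Definition 2.1.** A *deterministic three-way automaton* (3DFA) is a tuple $\mathcal A=(S,\Sigma,\delta,s_{\mathsf{in}},s_{\mathsf{acc}})$, where $S$ is a finite set of states, $s_{\mathsf{in}},s_{\mathsf{acc}}\in S$, and $\delta$ is a partial function from $S\times(\Sigma\cup\{\#\})$ to $S\times\{\mathsf{left},\mathsf{right},\mathsf{down}\}$.

The automaton starts in $s_{\mathsf{in}}$ on the top left cell of the picture, and it halts and accepts when it enters $s_{\mathsf{acc}}$. It rejects if it blocks, leaves the frame, or runs forever. We write $L(\mathcal A)$ for the set of accepted pictures.

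> **3DFA-Equivalence**
>
> **Input:** 3DFAs $\mathcal A_1$ and $\mathcal A_2$ over $\Sigma$
>
> **Question:** Is $L(\mathcal A_1)=L(\mathcal A_2)$?

**Example 2.2.** Let each row contain an instruction of a two-counter machine and two marks, whose columns are the counter values. One 3DFA can follow the first mark. It checks that it enters the row on that mark, sweeps the row to read the instruction and verify that the mark is unique, returns to the mark, and moves down in the prescribed column. A second 3DFA can follow the other mark. It is therefore undecidable whether two 3DFAs accept a common picture.

| | Emptiness | Universality | Equivalence |
|---|---|---|---|
| four-way, deterministic | undecidable | undecidable | undecidable |
| three-way, nondeterministic | decidable | undecidable | undecidable |
| three-way, deterministic | decidable | decidable | **decidable (Theorem 4.5)** |
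| right and down, deterministic | decidable | decidable | decidable |

*Table 1. Known results (cf. [SS19]) and the new one.*

### 2.2. Line Systems

We write $[a,b]$ for an interval of integers. Let $\{0,n\}\subseteq X\subseteq[0,n]$. A *respacing* of $X$ is a strictly increasing map $f:X\to[0,n']$ such that $f(0)=0$, $f(n)=n'$, and
$$y=x+1\iff f(y)=f(x)+1\qquad\text{for all }x,y\in X.$$
Thus, a respacing may change the size of a gap of $X$, but it neither opens nor closes a gap. We let $f(q,x)=(q,f(x))$.

**Definition 2.3.** A *line system* consists of a finite set $Q$ of states, a set $F\subseteq Q$, and, for every *length* $n\ge1$, a finite alphabet $\Gamma_n$ with a deterministic action $(c,a)\mapsto c\cdot a$ on the *configurations* $c\in Q\times[0,n]$. We require:

**(H)** For every $a\in\Gamma_n$ and every respacing $f:X\to[0,n']$, there is $a^f\in\Gamma_{n'}$ such that $f(c)\cdot a^f=f(c\cdot a)$ whenever the positions of $c$ and $c\cdot a$ are in $X$.

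The system is *effective* if $\Gamma_n$ and its action are computable from $n$.

Property (H) extends to words, provided that $X$ contains all positions visited by the runs under consideration.

Fix $n$. A word $W\in\Gamma_n^*$ *distinguishes* $c$ and $d$ if exactly one of $c\cdot W$ and $d\cdot W$ has its state in $F$. If no word does, then $c$ and $d$ are *equivalent*, written $c\sim d$. A *class* is an equivalence class of $\sim$.

A *pair* consists of two configurations, its *heads*. We write it as $(p,i\mid q,j)$ with $i\le j$, and speak of its *lower head*, its *upper head*, and its *distance* $j-i$. The pair is *equivalent* if its heads are. It is *$B$-clear* if $i$, $j-i$, and $n-j$ are all at least $B$.

There is a *step* $\pi\to\pi'$ if some letter maps the heads of $\pi$ to the heads of $\pi'$, in either order. A *path* is a sequence of steps. Steps lead from equivalent pairs to equivalent pairs. By (H), respacings map paths to paths.

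**Lemma 2.4.** *In an effective line system, the step relation is effectively Presburger-definable, with $n$ as a free variable.*

*Proof.* Together with $0$ and $n$, a step involves at most six positions. By (H), its existence depends only on the states and on the order and adjacency of these positions. Every such pattern occurs in some length $n\le10$. ∎

Reflecting positions by $x\mapsto n-x$ yields another line system. Hence, every statement below has a mirror image in which the lower and upper heads are exchanged.

## 3. Large Classes are Periodic

Fix a line system. Given $K$ and $n$, we let
$$\Delta=K!\qquad\text{and}\qquad M=[K,n-K].$$
The *type* of $(q,x)$ is $(q,\,x\bmod\Delta)$. A *diagonal* of distance $e$ is the set of pairs $(p,x\mid q,x+e)$ with given $p$, $q$, and $x\bmod\Delta$. We say that a configuration or a pair is *in $M$* if its positions are.

**Theorem 3.1.** *For every $D$, there are $K,m\ge3$ such that the following hold for all $n$.*

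*(a) If a class contains $m$ configurations of type $\tau$, then all configurations of type $\tau$ in $M$ are equivalent.*

*(b) If a diagonal of distance at most $D$ contains $m$ equivalent pairs, then all its pairs in $M$ are equivalent.*

The rest of this section proves the theorem.

### 3.1. From Loops to Equivalences

A step $(p,i\mid q,j)\to(p',i'\mid q',j')$ is *split* if
$$2\le\min(i,i'),\qquad\max(i,i')+2\le\min(j,j'),\qquad\max(j,j')\le n-2.$$
The *split graph* has vertex set $Q\times Q$. Every split step, in any length, contributes an edge from $(p,q)$ to $(p',q')$ with *effect* $(i'-i,\,j'-j)$. The edge also records whether the letter *swaps* the heads, that is, maps the lower head to the upper one.

By (H), an edge can be executed from every pair with the right states, in every length, as long as the resulting step is split. In particular, a finite walk can be executed from all sufficiently clear pairs.

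The effect $(\alpha,\beta)$ of a walk is the sum of the effects of its edges, and its *gain* is $\beta-\alpha$. A *loop* is a closed walk with an even number of swaps. Traversing any closed walk twice gives a loop.

The word that executes a loop depends on where the heads are, so it need not move a third configuration in the same way. The following lemma compensates for this.

**Lemma 3.2.** *Consider a loop at $(p,q)$ with effect $(\alpha,\beta)$. There is $B\ge2(|\alpha|+|\beta|)$ such that the loop can be executed from every $B/2$-clear pair, and one of the following holds for all $n$.*

**(S)** *If $v,v'\in[B,n-B]$, $|v-v'|\ge B$, and $(q,v)\sim(q,v')$, then $(q,v+\beta)\sim(q,v'+\beta)$.*

**(C)** *If $(p,u\mid q,v)$ is $B$-clear and equivalent, then $(p,u+\alpha)\sim(p,u+2\alpha)$.*

*Proof.* Let $k$ be the number of edges of the loop. Choose $L>2(|\alpha|+|\beta|)+4k+8$ such that the loop can be executed from all $L$-clear pairs, and let $B=5L$. In length $5L$, there is a word $W$ of $k$ letters with
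$$(p,L)\cdot W=(p,L+\alpha),\qquad(q,3L)\cdot W=(q,3L+\beta).$$
Let $X$ consist of $0$, $5L$, and the positions visited by the runs of $W$ from $(p,L)$, $(q,2L)$, $(q,3L)$, and $(q,4L)$. Then $|X|\le4k+6$. Between any two consecutive multiples of $L$, there is thus a position outside $X$ whose distance from both exceeds $|\alpha|+|\beta|$. Cutting at these five positions divides $X$ into $X_0,\dots,X_5$, where $\lambda L\in X_\lambda$, $L+\alpha\in X_1$, and $3L+\beta\in X_3$.

Let $0=a_0<a_1<\dots<a_5=n$ have consecutive differences at least $L$. Translating each $X_\lambda$ by $a_\lambda-\lambda L$ is a respacing. It yields a word $W[a_1,a_2,a_3,a_4]$ that maps $(p,a_1)$ to $(p,a_1+\alpha)$ and $(q,a_3)$ to $(q,a_3+\beta)$. Moreover, there are fixed indices $\lambda,\lambda'$ such that the image of $(q,a_2)$ depends only on $a_\lambda$, and the image of $(q,a_4)$ depends only on $a_{\lambda'}$.

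Suppose that $\lambda\in\{1,2\}$ and $\lambda'\in\{1,4\}$. We show (S). Let $v<v'$, and apply the three words
$$W[L,v,v',n-L],\qquad W[L,v,v+L,v'],\qquad W[L,2L,v,v']$$
to $(q,v)\sim(q,v')$. The first two map $(q,v)$ to the same configuration $z$, and the last two map $(q,v')$ to the same configuration $z'$. We obtain
$$(q,v'+\beta)\sim z\sim z'\sim(q,v+\beta).$$

Otherwise, we show (C). Both $(p,u\mid q,v)$ and $(p,u+\alpha\mid q,v+\beta)$ are equivalent. If $\lambda\notin\{1,2\}$, we apply to these pairs, respectively,
$$W[u,v,n-2L,n-L]\quad\text{and}\quad W[u+\alpha,v+\beta,n-2L,n-L].$$
If $\lambda'\notin\{1,4\}$, we apply
$$W[u,u+2L,u+3L,v]\quad\text{and}\quad W[u+\alpha,u+2L,u+3L,v+\beta].$$
In either case, the two upper heads have the same image. This image is equivalent to both $(p,u+\alpha)$ and $(p,u+2\alpha)$. ∎

The lemma remains true when $B$ is increased. Its two alternatives have a common consequence.

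**Corollary 3.3.** *In the situation of Lemma 3.2, let $(p,u)\sim(q,v)\sim(q,v')$ with $|v-v'|\ge B$. Let $k\ge0$ be such that $(p,u\mid q,y)$ is $B$-clear for all $y\in\{v,v',v+k\beta,v'+k\beta\}$. Then $(q,v+k\beta)\sim(q,v'+k\beta)$.*

*Proof.* If (S) holds, we apply it $k$ times. Suppose that (C) holds and $k\ge1$. Executing the loop once gives $(p,u+\alpha)\sim(q,v+\beta)$. If $(p,u+\alpha)\sim(q,v+t\beta)$ with $t<k$, another execution gives
$$(q,v+(t+1)\beta)\sim(p,u+2\alpha)\sim(p,u+\alpha).$$
Hence $(q,v+k\beta)\sim(p,u+\alpha)$, and the same holds for $v'$. ∎

### 3.2. Counting Equivalent Configurations

A vertex of the split graph is *divergent* if it lies on a closed walk of positive gain. For each divergent vertex, we fix a loop of positive gain. Let $B_0$ satisfy Lemma 3.2 and its mirror image for all these loops. In proving Theorem 3.1, we may assume $D\ge B_0+3$.

Consider the walks in which every edge has gain at most $2$ and starts in a non-divergent vertex. Let $g(p,q)$ be the largest gain of such a walk ending in $(p,q)$. Removing a closed subwalk does not decrease the gain, so $0\le g(p,q)\le2|Q|^2$. A pair or diagonal with states $(p,q)$ is *narrow* if its distance is at most $D+g(p,q)$.

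For given $K$ and $n$, we define the following *counts*:

- for a type $\tau$, the largest number of configurations of type $\tau$ in one class;
- for an ordered pair of types $(\tau,\sigma)$, the largest $k$ such that one class contains $k$ configurations of type $\tau$ and, to the right of all of them, $k$ configurations of type $\sigma$;
- for a narrow diagonal, the number of its equivalent pairs.

The number $J$ of counts depends on $K$, but not on $n$. By the pigeonhole principle, we can fix $\mu\in\{K,K^2,\dots,K^{J+1}\}$ such that

$$\text{every count that is at least }\mu\text{ is at least }K\mu.\tag{1}$$

If its count is at least $\mu$, we call a type *loose*, a pair of types *linked*, and a narrow diagonal *rich*. A pair of configurations is *linked* if the types of its lower and upper heads are, and it is *rich* if it lies on a rich diagonal.

**Lemma 3.4.** *For all sufficiently large $K$ and all $n$, every rich pair $(p,i\mid q,j)$ with $(p,q)$ divergent and $j-i\ge B_0$ is linked.*

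*Proof.* Let $e=j-i$, and let $(\alpha,\beta)$ be the effect of the fixed loop at $(p,q)$. The diagonal contains at least $K\mu-2$ equivalent pairs $(p,x\mid q,x+e)$ that are $B_0$-clear. From each of them, we iterate the loop until the pair is no longer $B_0$-clear. Since the distance grows, this happens because the lower head falls below $B_0$ or the upper head exceeds $n-B_0$. By reflection, we may assume the former for at least half of the starting pairs. In particular, $\alpha<0$.

Among these starting positions, choose $x_1<\dots<x_N$ congruent modulo $\Delta|\alpha|$, where $N\ge(K\mu-2)/(2|\alpha|)$. Let $u$ be the least position $\ge B_0$ in their residue class. From $x_l$, the lower head reaches $u$ after $t_l=(x_l-u)/|\alpha|$ iterations, and $\Delta$ divides $t_l$. Thus,
$$(p,u)\sim(q,v_l),\qquad\text{where }v_l=u+e+(\beta-\alpha)t_l.$$
We have $u\equiv i$ and $v_l\equiv j$ modulo $\Delta$, and $v_1<\dots<v_N$ lie in $[B_0,n-B_0]$.

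Let $k=\lfloor N/2\rfloor$. For large $K$, both $k-1$ and $N-k$ are at least $(\beta-\alpha+|\beta|+1)(\mu+1)$. Call $d$ a *period* if it is a positive multiple of $\Delta$ that divides all $v_l-v_1$. For instance, $\Delta$ is a period. Every period satisfies
$$t_k\ge\frac{v_k-v_1}{\beta-\alpha}\ge(\mu+1)d.$$
The pairs reached from $x_k$ after $t_k-sd$ iterations therefore show that
$$(p,u+s|\alpha|d)\sim(q,v_k-s\beta d)\qquad\text{for }s\in[0,\mu].\tag{2}$$

We claim that, for some period $d$, all configurations in (2) are equivalent to $(p,u)$. If $\beta=0$, we take $d=\Delta$. If (C) holds, the lower heads reached from $x_k$ after $1,\dots,t_k$ iterations are all equivalent, and we again take $d=\Delta$.

Suppose now that (S) holds and $\beta\neq0$. Number the positions in $[B_0,n-B_0]$ that are congruent to $j$ modulo $\Delta$ by $0,1,2,\dots$, so that the numbers decrease in the direction of $\beta$. Write $a\simeq b$ if the configurations with state $q$ at the positions numbered $a$ and $b$ are equivalent. Applying (S) $\Delta/|\beta|$ times shows that
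$$a\simeq b\ \text{ and }\ a,b\ge1\quad\Longrightarrow\quad a-1\simeq b-1.$$
Hence, $a\simeq b$ with $a<b$ implies $0\simeq b-a$. Let $d_0$ be the least positive number with $0\simeq d_0$. By repeated subtraction, the $\simeq$-class of $0$ has the form $\{0,d_0,2d_0,\dots,rd_0\}$. It follows that $d=d_0\Delta$ is a period.

Let $a_{\min}<a_{\max}$ be the numbers of $v_1$ and $v_N$, in the appropriate order, and let $P=a_{\max}-a_{\min}$. From $a_{\min}\simeq a_{\max}$, we get $a\simeq a-P$ for $a\in[P,a_{\max}]$. From $P-d_0\simeq P$, we get $a\simeq a-d_0$ for $a\in[d_0,P]$. So every $a\le a_{\max}$ satisfies $a\simeq a\bmod d_0$. The positions $v_k-s\beta d$ lie in $[v_1,v_N]$ and are congruent to $v_k$ modulo $d$, which proves the claim.

The lower heads in (2) lie to the left of $v_k+\mu|\beta|d\le v_{k+\mu|\beta|}$. At least $\mu$ of the $v_l$ lie further to the right. Thus, the pair is linked. ∎

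### 3.3. A Minimal Counterexample

Assume that Theorem 3.1 fails. Then, for every $K\ge3$, there is a length $n$ that violates (a) or (b) with $m=K^{J+1}$.

A *candidate* is a pair in $M$ that is rich, or whose heads have the same loose type. By assumption, some candidate is not equivalent. Let $\ell$ be the least length of a word that distinguishes a candidate. Write $c\approx d$ if no word shorter than $\ell$ distinguishes $c$ and $d$. This is an equivalence relation that contains $\sim$ and all candidates. A configuration is *regular* if its type is loose and it is $\approx$-related to the configurations of that type in $M$.

Choose a candidate $\pi_0$ that is distinguished by a word of length $\ell$. There are two cases.

1. The pair $\pi_0$ is rich. Let $x_0$ be the position of its lower head.
2. Its heads have the same loose type. Let $c^*$ be a configuration of this type nearest to $n/2$. The word distinguishes $c^*$ from one of the heads, so we may assume that $c^*$ is a head of $\pi_0$. Let $x_0$ be the position of the other head.

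The word gives a path $\pi_0\to\dots\to\pi_\ell$, where $\pi_t=(p_t,i_t\mid q_t,j_t)$. A shortest word distinguishing $\pi_t$ has length exactly $\ell-t$. This implies:

**(Min)** The pairs $\pi_t$ are distinct. For $t\ge1$, the heads of $\pi_t$ are not $\approx$-related. For $1\le t<t'$, the pair $\pi_{t'}$ cannot be obtained from $\pi_t$ by replacing heads with $\approx$-related ones.

**Letting $K$ grow.** All of these objects are now regarded as sequences indexed by $K$. By a diagonal argument, we restrict $K$ to an infinite set on which the following hold.

- The same case applies to $\pi_0$, and $\ell$ is constant or tends to infinity.
- For each fixed $t$, the states of $\pi_t$ are eventually constant. So are the answers to whether $\pi_t$ is linked and which of its heads are regular.
- The difference of any two of the sequences $0$, $K$, $n-K$, $n$, $i_t$, $j_t$ (for all fixed $t$) is eventually constant or tends to $\pm\infty$.

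For the rest of this section, times $t$ and all *constants* are independent of $K$. A statement about finitely many times is meant for all sufficiently large $K$.

A *point* is one of the sequences listed above, plus an integer constant. Two points are in the same *cluster* if their difference is eventually constant. Clusters are linearly ordered. Let $G$ be the cluster of $x_0$. In case 2, let $H$ be the cluster of the position of $c^*$. We have $H\ne G$, since the heads of $\pi_0$ are then at least $\Delta$ apart.

A cluster other than $G$ is *outer* if it is at most the cluster of $K$ or at least the cluster of $n-K$. All remaining clusters, including $G$, are *inner*. Inner clusters other than $G$ lie in $M$. The cluster $H$ is inner because $n\ge(K\mu-1)\Delta$.

**Relocations.** By (1), there is a set $Y$ of $K\mu$ positions, all congruent to $x_0$ modulo $\Delta$, with the following property. In case 1, translating $\pi_0$ so that $x_0$ lands in $Y$ gives an equivalent pair. In case 2, moving both heads of $\pi_0$ into $Y$ gives an equivalent pair.

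From $Y$, form $\lfloor K/2\rfloor$ groups of $2\mu$ consecutive elements. We call the interval spanned by a group a *zone*. Zones are at least $\Delta$ apart, and each contains at least $\mu$ positions of every residue modulo $\Delta$.

Let $X$ be a finite set of points containing $0$, $n$, and the positions of $\pi_0,\dots,\pi_t$. Assign the $4r$-th zone to the $r$-th inner cluster that meets $X$. Choose a base point of $X$ in each of these clusters, taking $x_0$ for $G$ and the position of $c^*$ for $H$. A shift is *admissible* for the cluster if it is a multiple of $\Delta$ that moves the base point into the assigned zone and, for $G$ and $H$, into $Y$. Each of these clusters has at least $\mu$ admissible shifts.

A *relocation* applies an admissible shift to every inner cluster and fixes the outer clusters. It is a respacing of $X$, and it moves the inner clusters into $[\Delta,n-\Delta]\subseteq M$. It maps $\pi_0$ to an equivalent pair. Consequently,
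$$\text{every relocation maps }\pi_0,\dots,\pi_t\text{ to equivalent pairs.}\tag{3}$$
In particular, the states of $\pi_t$ agree on membership in $F$. Hence $\ell$ tends to infinity, and $\pi_t$ is defined for every $t\in\mathbb N$.

We call $\pi_t$ *detached* if it is linked, or if its heads do not lie in a common inner cluster.

**Lemma 3.5.** *Every $\pi_t$ is rich or detached.*

*Proof.* This holds for $\pi_0$. Consider the step from $\pi_t=(p,i\mid q,j)$ to $\pi_{t+1}=(p',i'\mid q',j')$, and suppose that $i'$ and $j'$ lie in the same inner cluster $C$. If $\pi_{t+1}$ is narrow, it is rich by (3). So assume that it is not narrow. Then $j'-i'>D\ge3$, and we show that $\pi_{t+1}$ is linked.

Suppose that $j'\ge x+2$ for all $x\in\{i,j\}\cap C$. After a relocation, we can respace this one step again, moving its upper result to any position in the zone following that of $C$. There are $\mu$ such positions congruent to $j'$. Independently, there are $\mu$ admissible shifts for $C$. All resulting pairs are equivalent, so $\pi_{t+1}$ is linked. The case where $i'\le x-2$ for all $x\in\{i,j\}\cap C$ is symmetric.

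Otherwise, $j'-i'\ge4$ forces $i,j\in C$, with $i'\ge i-1$ and $j'\le j+1$. The step is then split and has gain at most $2$. By induction, $\pi_t$ is rich or linked. If it is rich, then $(p,q)$ is divergent, since otherwise $\pi_{t+1}$ would be narrow by the definition of $g$. As $j-i>D-2\ge B_0$, Lemma 3.4 applies. So $\pi_t$ is linked in either case.

Take a class that witnesses this, with $K\mu$ configurations of each type, and discard the first and last of each type. The effect of our step is constant. Its edge can therefore be executed from every combination of a remaining lower head and a remaining upper head. The results show that $\pi_{t+1}$ is linked. ∎

A *copy* of $\pi_t$ is an equivalent pair obtained by moving each head in an inner cluster by a multiple of $\Delta$. We require that the order of the heads is kept, and that each of these heads ends at distance at least $\Delta$ from $0$, from $n$, and from the other head.

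A detached pair has a copy. Moreover, for each of its heads in an inner cluster, it has $\mu$ copies that differ only in that head. For linked pairs this follows from (1), after discarding the extreme configurations as above. For the others it follows from (3). In particular, such a head has a loose type.

Call a head *settled* if it is regular or lies in an outer cluster. A settled head is $\approx$-related to the corresponding head of every copy.

**Lemma 3.6.** *Up to reflection, $G$ is the cluster of $K$, and the following hold for $t\ge1$.*

*(i) The pair $\pi_t$ has a head in $G$ at a position below $K$.*

*(ii) If $\pi_t$ is detached, it has an unsettled head, and every unsettled head is in $G$ below $K$.*

*(iii) Let $\pi_t$ and $\pi_{t'}$ be detached, with $t<t'$. If they share a head in $G$, then their other heads are not both settled.*

*Proof.* If both heads of a detached pair were settled, a copy would show that they are $\approx$-related, contrary to (Min). An unsettled head lies in an inner cluster and has a loose type. It is therefore outside $M$, and hence in $G$.

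A pair $\pi_t$ that is not detached is rich and lies in one inner cluster. By (Min), it is not a candidate, so it also has a head in $G$ outside $M$.

Since $x_0\in M$, the cluster $G$ is that of $K$ or that of $n-K$. All our definitions are invariant under reflection, so we may assume the former. This gives (i) and (ii).

In (iii), both other heads would be $\approx$-related to the configurations in $M$ that have the type of the shared head. This contradicts (Min). ∎

From now on, all clusters below $G$ are outer.

### 3.4. Excluding the Counterexample

By Lemma 3.6, the path keeps a head just below $K$, and it never repeats a pair. We show that it must contain a cycle that moves this head to the left. Iterating the cycle then carries a known equivalence down to the path, which is a contradiction.

Write $\pi+\kappa$ for the pair obtained by shifting those heads of $\pi$ that lie in $G$ by $\kappa$.

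**Lemma 3.7.** *Let $t\ge1$, and let $\kappa<0$ be a constant. There is no path of constant length from $\pi_t$ to $\pi_t+\kappa$ all of whose positions are points.*

*Proof.* Suppose there is one. Include its positions in $X$ and fix a relocation. Let $s>0$ be its shift on $G$. Replacing $s$ with any $s'\in[0,s]$ still gives a respacing, because the clusters below $G$ are fixed. Let $\pi[s']$ be the image of $\pi_t$ under this respacing.

For $|\kappa|\le s'\le s$, the given path is mapped to a path from $\pi[s']$ to $\pi[s'+\kappa]$. Now $\pi[s]$ is equivalent by (3), and $\kappa$ divides $s$. Hence $\pi[0]$ is equivalent.

The pairs $\pi[0]$ and $\pi_t$ can differ only in a head that lies in an inner cluster other than $G$. In that case, $\pi_t$ is detached, and this head and its image are in $M$ and have the same loose type. So the heads of $\pi_t$ are $\approx$-related, contrary to (Min). ∎

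**Lemma 3.8.** *For every constant $B$, all but finitely many $\pi_t$ are $B$-clear. All but finitely many steps $\pi_t\to\pi_{t+1}$ are split.*

*Proof.* Suppose that infinitely many $\pi_t$ have the same constant distance. We may assume that they have the same states. By Lemma 3.6(i), both heads are in $G$ and $i_t<K$. The pairs are distinct, so $\pi_{t'}=\pi_t+\kappa$ for some $1\le t<t'$ and $\kappa<0$. This contradicts Lemma 3.7.

The same argument applies if infinitely many $\pi_t$ have a head at one fixed constant distance from $0$ or from $n$, since the other head is then in $G$ below $K$. This proves the first claim.

A step between $3$-clear pairs that is not split satisfies $j_t\le i_{t+1}+1$ or $j_{t+1}\le i_t+1$. Suppose that the former happens infinitely often. By Lemma 3.6(i), applied to both pairs, $j_t$ is then in $G$ and $j_t\le K$. By (H), the step remains valid if the lower head of $\pi_t$ is moved anywhere in $[2,j_t-3]$.

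Choose two such times $t<t'$ with the same states and with $\kappa=j_{t'}-j_t\le0$.

- If $\kappa=0$, we move the lower head in the later step to $i_t$. This gives a step $\pi_t\to\pi_{t'+1}$, contrary to the minimality of $\ell$.
- If $\kappa<0$, we respace the earlier step, moving $i_t$ to $i_{t'}$ and shifting its other positions in $G$ by $\kappa$. This gives a step $\pi_{t'}\to\pi_{t+1}+\kappa$. There is thus a path from $\pi_{t+1}$ to $\pi_{t+1}+\kappa$, contrary to Lemma 3.7.

If $j_{t+1}\le i_t+1$ happens infinitely often, then $i_t$ is in $G$ below $K$ at those times. The upper head of $\pi_t$ can be moved anywhere in $[i_t+3,n-2]$, and we argue in the same way with $\kappa=i_{t'}-i_t$. ∎

*Proof of Theorem 3.1.* Rich pairs have bounded distance. By Lemmas 3.5 and 3.8, from some time on all pairs are detached and all steps are split. We consider only such times.

Let $t<t'$ be two of them with the same states $(p,q)$. For one sufficiently large $K$, the steps between them form a closed walk in the split graph. Traversing it twice gives a loop with effect $2(i_{t'}-i_t,\,j_{t'}-j_t)$. The split graph does not depend on $K$, so we may keep this loop fixed while $K$ continues to grow.

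**Case 1: the lower head is unsettled infinitely often.** Let $T$ be an infinite set of such times with the same states $(p,q)$. For $t\in T$, the point $i_t$ is in $G$ below $K$.

Each value of $i_t$ occurs only finitely often in $T$. Indeed, by Lemma 3.6(iii), the upper head is settled at no more than one of these times. At the others, it lies between $i_t$ and $K$, which leaves finitely many pairs. Hence $i_{t'}<i_t$ for some $t<t'$ in $T$, and we obtain a loop at $(p,q)$ with effect $(\alpha,\beta)$, where $\alpha<0$.

Let $B$ be given by the mirror image of Lemma 3.2, and choose $t\in T$ such that $\pi_t$ is $B$-clear. Two copies of $\pi_t$ that differ only in the lower head give
$$(p,u)\sim(p,u')\sim(q,v),$$
where $i_t<u<u'$ are congruent modulo $\Delta$. We apply the mirror image of Corollary 3.3 with $k=(u-i_t)/|\alpha|$ and obtain
$$(p,i_t)\sim(p,i_t+u'-u).$$
The right-hand side is in $M$ and has the same loose type. So the lower head is settled, a contradiction.

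**Case 2: from some time on, the lower head is settled.** Then the upper head is unsettled, and it is in $G$ below $K$. By Lemma 3.6(iii), it never repeats. We can thus choose an infinite set $T$ of times with the same states $(p,q)$ along which $j_t$ strictly decreases. Using Lemma 3.8, we may also assume one of the following:

- (2a) the lower head is in an outer cluster for all $t\in T$;
- (2b) the lower head is in $G$ for all $t\in T$, and $j_t-i_t$ strictly increases along $T$.

We obtain a loop at $(p,q)$ with $\beta<0$. In (2b), it also satisfies $\alpha<\beta$. Let $B$ be given by Lemma 3.2, and choose $t\in T$ such that $\pi_t$ is $B$-clear. We claim that there are $v,v'$ with $j_t\le v<v'\le n-\Delta$ such that
$$(p,i_t)\sim(q,v)\sim(q,v'),\qquad\beta\mid v-j_t,\qquad\Delta\mid v'-v.$$

In (2a), we take two copies of $\pi_t$. In (2b), we take admissible shifts $s<s'$ of $G$ that are congruent modulo $\Delta|\alpha|$. They exist since $\mu>|\alpha|$. By (3), the pair $\pi_t+s$ is equivalent. Executing the loop $s/|\alpha|$ times keeps it $B$-clear and leads to $(p,i_t\mid q,v)$, where
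$$v=j_t+(\beta-\alpha)\,s/|\alpha|.$$
We obtain $v'$ from $s'$ in the same way. Since $\alpha\beta$ divides $\Delta$ for large $K$, the claim follows.

Corollary 3.3, with $k=(v-j_t)/|\beta|$, now gives $(q,j_t)\sim(q,j_t+v'-v)$. The right-hand side is in $M$ and has the same loose type. So the upper head is settled, a contradiction. ∎

## 4. From Periodicity to 3DFA-Equivalence

In Section 4.1, we decide equivalence in line systems for all lengths at once. In Section 4.2, we translate 3DFAs into line systems.

### 4.1. Definable Invariants

Fix an effective line system. A family of sets of pairs, one for each $n$, is *uniformly definable* if there is a single Presburger formula $\theta(n,\bar z,\pi)$ such that, for every $n$, some value of the parameters $\bar z$ makes $\theta$ define the $n$-th set.

Let $K$ and $m$ satisfy Theorem 3.1(a), and let $\Delta=K!$. A class is *large* if it contains $m$ configurations of one type. Given a constant $E$, a *seed* is an equivalent pair that lies in a large class or is not $E$-clear.

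**Lemma 4.1.** *For every $E$, the sets of seeds are uniformly definable.*

*Proof.* At most two configurations of each type lie outside $M$, and $m\ge3$. By Theorem 3.1(a), a class with $m$ configurations of type $\tau$ thus contains all configurations of type $\tau$ in $M$. It follows that there are at most $|Q|\Delta$ large classes. Moreover, every class consists of some entire types within $M$ and at most $|Q|\Delta m$ further configurations.

There are at most $2E|Q|$ classes with a member at distance less than $E$ from $0$ or $n$. Seeds that lie neither in these nor in large classes have distance less than $E$. By Theorem 3.1(b) for $D=E$, with its own constants, the equivalent pairs of such a distance form boundedly many diagonals, up to boundedly many exceptions.

None of these bounds depends on $n$. The parameters $\bar z$ specify the finitely many choices and the exceptional positions. ∎

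**Lemma 4.2.** *There are constants $E$, $R$, and $L$ such that the following holds for all $n$. Every pair reachable from a seed is reachable from a seed by at most one step, followed by the execution of a walk $\omega_1\gamma^t\omega_2$ of the split graph. Here, $t\ge0$, the walks $\omega_1,\gamma,\omega_2$ have at most $L$ edges, and all edges have effects in $[-R,R]^2$.*

The idea is that a long jump, or two cycles with different directions, would produce a large class. The full proof is in Appendix A.

**Theorem 4.3.** *Given an effective line system and states $q_1,q_2$, it is decidable whether $(q_1,0)\sim(q_2,0)$ holds in every length.*

*Proof.* An *invariant* in length $n$ is a set of pairs that contains $(q_1,0\mid q_2,0)$, is closed under steps, and contains no pair with exactly one state in $F$. If an invariant exists, then $(q_1,0)\sim(q_2,0)$ in that length.

Conversely, if $(q_1,0)\sim(q_2,0)$, then this pair is a seed, and the pairs reachable from seeds form an invariant. Lemma 4.2 involves finitely many triples $(\omega_1,\gamma,\omega_2)$, and executing $\omega_1\gamma^t\omega_2$ by split steps is a Presburger-definable relation. By Lemmas 2.4 and 4.1, the sets of pairs reachable from seeds are therefore uniformly definable.

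We run two procedures in parallel. The first searches for a length $n$ and a distinguishing word. The second enumerates all Presburger formulas $\theta$ and decides the Presburger sentence
$$\forall n\ge1\ \exists\bar z:\quad\theta(n,\bar z,\cdot)\text{ defines an invariant in length }n.$$
Exactly one of them succeeds. Neither needs to know the constants of Theorem 3.1. ∎

### 4.2. From Three-Way Automata to Line Systems

**Lemma 4.4.** *Given 3DFAs $\mathcal A_1,\mathcal A_2$, one can compute $b\ge1$ and, for every $r\in[1,b]$, an effective line system with states $\mathsf{in}_1,\mathsf{in}_2$ such that the following holds. We have $(\mathsf{in}_1,0)\sim(\mathsf{in}_2,0)$ in length $n$ iff $\mathcal A_1$ and $\mathcal A_2$ accept the same pictures of width $r+(n-1)b$.*

*Proof.* Let $S$ be the disjoint union of the state sets. We consider rows together with their two frame cells, including the bottom row of the frame. For $s,s'\in S$, consider the following properties of a row with marked cells. Started in state $s$ on the first mark, the automaton

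- moves down from the second mark into state $s'$;
- accepts within the row;
- neither accepts within the row nor moves down into a further row.

The two marks may coincide. Two-way automata on words accept effectively regular languages [She59], so these properties are effectively regular. Let $h$ be a morphism into a finite monoid that recognizes all of them.

The sets $h(\Sigma^k)$ are the powers of $h(\Sigma)$ in a finite monoid of subsets. We can thus compute $b\ge1$ with $h(\Sigma^b)=h(\Sigma^{2b})$ and $h(\#^b)=h(\#^{2b})$. Then
$$h(\Sigma^{kb})=h(\Sigma^b)\quad\text{and}\quad h(\#^{kb})=h(\#^b)\qquad\text{for all }k\ge1.\tag{4}$$

We cut a framed row of width $r+(n-1)b$ into blocks $0,\dots,n$. Block $0$ consists of the left frame cell and the next $r$ cells, block $n$ is the right frame cell, and every other block has $b$ cells. Let
$$Q=(S\times[0,b])\uplus\{\mathsf{in}_1,\mathsf{in}_2,\mathsf{wait},\mathsf{yes},\mathsf{no}\},\qquad F=\{\mathsf{yes}\}.$$
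The configuration $((s,o),x)$ represents state $s$ on cell $o$ of block $x$, where cells are numbered from $0$. The alphabet $\Gamma_n$ consists of the rows in $\Sigma^{r+(n-1)b}$ and a letter $\mathsf{end}$ for the bottom row. The action is as follows, where moves to $\mathsf{wait}$, $\mathsf{yes}$, and $\mathsf{no}$ keep the position.

- On a row, $((s,o),x)$ goes to the configuration in which the automaton enters the next row, or to $\mathsf{wait}$ if it accepts within the row.
- On $\mathsf{end}$, it goes to $\mathsf{yes}$ if the automaton accepts within the bottom row.
- On rows, $\mathsf{in}_\nu$ acts like the initial state of $\mathcal A_\nu$ on cell $1$ of the block.
- State $\mathsf{wait}$ is unchanged by rows and goes to $\mathsf{yes}$ on $\mathsf{end}$.
- In all other cases, including nonexistent cells, the result is $\mathsf{no}$.

A word leads from $(\mathsf{in}_\nu,0)$ to $\mathsf{yes}$ iff it lists the rows of a picture in $L(\mathcal A_\nu)$, followed by $\mathsf{end}$.

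It remains to check (H). Given a row and a respacing $f$ of $X$, we move block $x$ to block $f(x)$ for each $x\in X$. Each gap of $X$ covers a positive number of blocks of size $b$, both before and after respacing. By (4), we can fill the new gap with a word that has the same image under $h$ as the old one. This preserves the three properties above whenever the marks lie in blocks of $X$. The same argument applies to $\mathsf{end}$. ∎

Applying Theorem 4.3 to each of the $b$ systems gives our main result.

**Theorem 4.5.** *3DFA-Equivalence is decidable.*

**Remark 4.6.** Lemma 4.4 uses only determinism and the regularity of the three properties of marked rows. The theorem therefore holds for all deterministic machines that carry a state and a column from row to row, and whose passage through a row is defined in monadic second-order logic on that row.

## 5. Conclusion

We showed that equivalence of deterministic three-way automata is decidable, although two such automata can jointly simulate a two-counter machine. The proof rests on a periodicity theorem for classes of equivalent configurations that is uniform in the width of the picture. Its constants come from a compactness argument, so the complexity of the problem remains open. Explicit constants in Theorem 3.1 would be a first step towards an upper bound. It would also be interesting to know whether the result extends to unambiguous three-way automata.

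## Appendix A. Proof Details for Lemma 4.2

Let $R=m\Delta+2$. Below, *bounded* means bounded in terms of $|Q|$, $K$, and $m$. We choose $E$ last, sufficiently large with respect to these bounds.

Consider a path from a seed, and cut it at its last seed. Unless the target is itself a seed, we obtain $\pi_0\to\pi_1\to\dots\to\pi_k$, where $k\ge1$ and only $\pi_0$ is a seed. The pairs $\pi_1,\dots,\pi_k$ are equivalent and $E$-clear, and their classes are not large.

**There are no long jumps.** Let $1\le t<k$, and suppose that a head of $\pi_{t+1}$ is more than $R$ away from both heads of $\pi_t$. It is also more than $R$ away from $0$, from $n$, and from the other head of $\pi_{t+1}$. By (H), we can move it by any of $0,\Delta,\dots,(m-1)\Delta$ without changing the rest of the step. The class of $\pi_{t+1}$ is then large, a contradiction.

Since $E>2R+2$, the step is thus split, with effect in $[-R,R]^2$. The steps from $\pi_1$ to $\pi_k$ form a walk $\omega$ in a fixed finite subgraph of the split graph.

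Mark one occurrence of each vertex of $\omega$, and repeatedly remove simple cycles from the segments into which the marks cut the walk. This leaves a walk $\omega_0$ of bounded length, with the same endpoints and the same set of vertices. The effect of $\omega$ is that of $\omega_0$ plus those of the removed cycles.

**The removed cycles have collinear effects.** Suppose that two of them have linearly independent effects $(\alpha,\beta)$ and $(\alpha',\beta')$. Let $A=m\Delta|Q|^2R$. For $s\in[0,m-1]$, insert into $\omega$ another $A+s\Delta\alpha'$ copies of the first cycle and $A-s\Delta\alpha$ copies of the second. These numbers are nonnegative, bounded, and divisible by $\Delta$.

The new walk stays within bounded distance of the old one, so it can be executed from $\pi_1$. Its final lower head does not depend on $s$. Its final upper head changes by $\Delta(\alpha'\beta-\alpha\beta')\ne0$ when $s$ increases by one.

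Hence, some class contains $m$ configurations that have the type of the upper head of $\pi_k$. This class contains all configurations of that type in $M$, and therefore the upper head of $\pi_k$. So the class of $\pi_k$ is large, a contradiction.

**One cycle suffices.** The effects of the removed cycles are integer multiples of one vector, and we identify them with bounded integers. We rewrite their total as a bounded nonnegative combination of these effects, plus a nonnegative multiple of one of them.

If the total is large in absolute value, choose a cycle $\gamma$ whose effect has the same sign. Reduce all multiplicities modulo the absolute value of this effect, and make up the difference with copies of $\gamma$. Otherwise, there are boundedly many possibilities for the total and for the set of cycles, so a bounded combination exists.

Inserting these cycles into $\omega_0$ gives a walk $\omega_1\gamma^t\omega_2$ with the same endpoints and effect as $\omega$, where $\omega_1$, $\gamma$, and $\omega_2$ have bounded length. Started at $\pi_1$, its position vectors stay within bounded distance of the straight segment between the position vectors of $\pi_1$ and $\pi_k$. The conditions for being $E$-clear are convex. Thus, for large $E$, the walk can be executed by split steps, and it leads to $\pi_k$. ∎
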